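\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\title{Sharp degree conditions for removable trees\\ in $k$-connected triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\mathcal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}[theorem]

\begin{document}
\maketitle

\begin{abstract}
A subtree of a $k$-connected graph is removable if deleting its vertices leaves a $k$-connected graph. We show that every $k$-connected triangle-free graph with minimum degree at least $k+\alpha(T)$ contains a removable copy of the tree $T$, where $\alpha(T)$ is the independence number.

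It follows that $k+m-1$ is the exact minimum degree which forces removable copies of all trees of order $m\ge 2$ in triangle-free graphs. The previous bound was $2k+3m-4$. This proves Mader's conjecture on connectivity keeping trees for triangle-free graphs, with a degree smaller than conjectured. It also proves the conjecture of Luo, Tian and Wu for every $k$ and every tree whose smaller color class is covered by a matching. For the remaining trees we do not settle their conjecture.
\end{abstract}

\section{Introduction and notation}
Graphs in this paper are finite and simple, $k$ is a positive integer, and undefined terms are as in~\cite{Di}. In particular, a $k$-connected graph has more than $k$ vertices. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. A set $S$ is a {\em separator} with {\em sides} $X_1$ and $X_2$ if $X_1,S,X_2$ partition the vertex set, and $X_1,X_2$ are non-empty and not joined by an edge.

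Now let $T$ be a tree. We write $\alpha(T)$ for its independence number and $t(T)$ for the size of its larger color class, so $t(T)\le\alpha(T)$. A {\em copy} of $T$ is a subgraph isomorphic to $T$, not necessarily induced, and we use the same letter for a copy and its vertex set. A copy $C$ in a $k$-connected graph $G$ is {\em removable} if $G-C$ is $k$-connected.

Chartrand, Kaugars and Lick~\cite{CKL} showed that minimum degree $\lfloor 3k/2\rfloor$ forces a removable vertex. Mader extended this to paths, and he proposed that all trees behave in the same way.

\begin{conjecture}[\cite{M1}]\label{mader}
Let $T$ be a tree of order $m$. Every $k$-connected graph $G$ with $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$ contains a removable copy of $T$.
\end{conjecture}

The case $k=1$ is due to Diwan and Tholiya~\cite{DT}, and the cases $k=2,3$ are due to Hong and Liu~\cite{HL}. For general $k$, Mader~\cite{M2} gave a quadratic bound, which Liu, Ying and Hong~\cite{LYH} lowered to $3k+4m-6$. For bipartite graphs, Luo, Tian and Wu expect much less to be enough.

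\begin{conjecture}[\cite{LTW}]\label{ltw}
Let $T$ be a tree. Every $k$-connected bipartite graph $G$ with $\delta(G)\ge k+t(T)$ contains a removable copy of $T$.
\end{conjecture}

Yang and Tian verified this for paths of odd order~\cite{YT1}, and for caterpillars and spiders if $k\le3$~\cite{YT2}. Ma, Liu, Zhang and Hong~\cite{MLZH1,MLZH2} studied paths and their pendant extensions in triangle-free graphs, and obtained the bound $k+\lceil m/2\rceil$ for the path of order $m$. For arbitrary trees, the closest earlier result is due to Chu, Fujita, Park and Ryu, who also give refinements for bipartite graphs and for girth at least five.

\begin{theorem}[\cite{CFPR}]
Let $T$ be a tree of order $m$. Every $k$-connected triangle-free graph $G$ with $\delta(G)\ge 2k+3m-4$ contains a removable copy of $T$.
\end{theorem}

We are interested in the following quantity.

\begin{definition}
Let $\delta(k,T)$ be the least integer $d$ such that every $k$-connected triangle-free graph $G$ with $\delta(G)\ge d$ contains a removable copy of $T$.
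\end{definition}

\begin{theorem}\label{main}
For every $k\ge1$ and every tree $T$,
$$k+t(T)\ \le\ \delta(k,T)\ \le\ k+\alpha(T).$$
\end{theorem}

A tree of order $m\ge2$ has $\alpha(T)\le m-1$, and the star has $t(T)=m-1$. This determines the threshold in terms of $k$ and $m$.

\begin{corollary}
For $m\ge2$, the maximum of $\delta(k,T)$ over all trees of order $m$ is $k+m-1$. In particular, Conjecture~\ref{mader} holds for triangle-free graphs and all $m\ge 2$.
\end{corollary}

If a matching covers one color class of $T$, then the other class is a largest independent set, so the two bounds in Theorem~\ref{main} agree.

\begin{corollary}\label{cor2}
If a matching covers the smaller color class of $T$, then $\delta(k,T)=k+t(T)$. Thus Conjecture~\ref{ltw} holds for $T$ and every $k$, even for triangle-free graphs.
\end{corollary}

This applies to all spiders, to all trees with a perfect matching, and to all trees whose leaves lie in one color class.

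Our handling of small separators resembles the way Pfender~\cite[Section~3]{P} combines connectivity with minimum degree for $H$-linked graphs. He replaces the part of the graph behind a small separator by a complete graph on the separator, and then applies the degree condition to what is left. Mader~\cite{M1} uses a similar reduction. We also have to eliminate vertices which lie behind no small separator, and we cannot afford to lose any degree in doing so. Therefore we replace the eliminated vertices by vectors.

Several other ingredients have earlier sources. Measuring connectivity by dimension is familiar from the work of Linial, Lov\'asz and Wigderson~\cite{LLW}. Hong and Liu~\cite{HL} extend the retained part of the graph along shortest paths, as we do in Section~\ref{strees}. The orderings in Section~\ref{sorder} are relatives of the maximum adjacency orderings with which Clay and Jord\'an~\cite{CJ} solved the corresponding problem for edge deletion.

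We will use four simple facts. The first holds because neighborhoods in triangle-free graphs are independent.

\begin{fact}\label{f1}
If $C$ is a copy of $T$ in a triangle-free graph, then every vertex has at most $\alpha(T)$ neighbors in $C$.
\end{fact}

\begin{fact}\label{f2}
In a non-empty triangle-free graph with minimum degree at least $\alpha(T)$, every copy of a (possibly empty) subtree of $T$ extends to a copy of $T$.
\end{fact}
\begin{proof}
Add one vertex at a time. Suppose that we want to embed a new vertex $c$ whose neighbor in the current subtree has image $v$. The used neighbors of $v$ correspond to an independent set of $T$, which stays independent when $c$ is added. So there are fewer than $\alpha(T)$ of them.
\end{proof}

\begin{fact}\label{f3}
Every tree $T$ has a (possibly empty) subtree $T^-$ such that $\alpha(T^-)\le\alpha(T)-1$ and $T-T^-$ is a single vertex or a single edge.
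\end{fact}
\begin{proof}
If $|T|\le2$, let $T^-$ be empty. Otherwise let $x$ be an end of a longest path, and let $y$ be its neighbor. If $y$ has degree $2$, delete $x$ and $y$. If not, then $y$ is adjacent to a second leaf, and we delete $x$. In both cases $T^-$ has a largest independent set avoiding $y$, and $x$ can be added to it.
\end{proof}

\begin{fact}\label{f4}
Let $G$ be triangle-free with $\delta(G)\ge k$. If $X\ne\emptyset$ and $|N(X)|<k$, then $|X|>k$.
\end{fact}
\begin{proof}
The set $X$ spans an edge, and the ends of this edge have at least $2k$ distinct neighbors in $X\cup N(X)$.
\end{proof}

The lower bound in Theorem~\ref{main} comes from $K_{n,n}$ with $n=k+t(T)-1$. This graph is $k$-connected. After a copy of $T$ is deleted, one of its classes has fewer than $k$ vertices, so the rest is not $k$-connected. The next four sections prove the upper bound.

\section{Orderings}\label{sorder}

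\begin{definition}
Let $H$ be a graph with integer vertex weights $w$. A {\em $k$-ordering} of a set $W\subseteq V(H)$ is a linear order of $W$ in which every $v\in W$ has at least $k-w(v)$ earlier neighbors.
\end{definition}

\begin{lemma}\label{order}
Let $H$ be a non-empty triangle-free graph with weights $w$ such that $w(v)\le k$ and $w(v)+d(v)\ge k+\alpha(T)$ for all $v$. If $V(H)$ has a $k$-ordering, then there is a copy $C$ of $T$ such that $V(H)\setminus C$ has a $k$-ordering.
\end{lemma}
\begin{proof}
We use induction on $\alpha(T)$, for all $k$ at once. Choose a maximal set $W\subsetneq V(H)$ such that $W$ has a $k$-ordering and $w(v)+|N(v)\cap W|\le k$ for all $v\notin W$. The empty set has these properties, so $W$ exists. Note that $\delta(H-W)\ge\alpha(T)$. Let $z$ be the first vertex outside $W$ in a $k$-ordering of $V(H)$. Appending $z$ to a $k$-ordering of $W$ gives a $k$-ordering of $W+z$.

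The graph $H'=H-W-z$ is not empty. Give it the weights
$$w'(v)=w(v)+|N(v)\cap(W+z)|\le k+1,$$
and let $W'\subseteq V(H')$ be a maximal set with a $(k+1)$-ordering for $w'$. Then $W'=V(H')$, as otherwise $(W+z)\cup W'$ contradicts the choice of $W$.

Take $T^-$ from Fact~\ref{f3}. We have $w'(v)+d_{H'}(v)\ge (k+1)+\alpha(T^-)$ for all $v\in V(H')$. So $H'$ contains a copy $C^-$ of $T^-$ such that $V(H')\setminus C^-$ has a $(k+1)$-ordering for $w'$. This is trivial if $T^-$ is empty, and follows by induction otherwise. By Fact~\ref{f2}, we can extend $C^-$ to a copy $C$ of $T$ in $H-W$.

The set $C\setminus C^-$ is a vertex or an edge, so no other vertex has two neighbors in it. List $W$, then $z$, then $V(H')\setminus C^-$, and omit the vertices of $C\setminus C^-$. The result is a $k$-ordering of $V(H)\setminus C$.
\end{proof}

\section{Frames}\label{sframes}

In this section and the next, $k$ and $T$ are fixed. All vector spaces are subspaces of $\R^n$ for some $n$. A {\em new} vector is one which is independent of all vectors considered so far, and we increase $n$ whenever we need one.

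\begin{definition}
A {\em frame} $(H,U)$ consists of a non-empty triangle-free graph $H$ and a vector space $U(v)$ for every $v\in V(H)$. For $X,C\subseteq V(H)$, let $U(X)=\sum_{v\in X}U(v)$ and
$$f(X)=|N(X)|+\dim U(X),\qquad f^C(X)=|N(X)\setminus C|+\dim U(X).$$
We write $f(v)$ for $f(\{v\})$. The frame is {\em good} if
\begin{enumerate}
\item[(F1)] $f(X)\ge k$ for every non-empty $X\subseteq V(H)$,
\item[(F2)] $f(v)\ge k+\alpha(T)$ for every $v\in V(H)$,
\item[(F3)] $\dim U(v)\le k$ for every $v\in V(H)$.
\end{enumerate}
A {\em solution} of the frame is a copy $C$ of $T$ in $H$ such that $f^C(X)\ge k$ for every non-empty $X\subseteq V(H)\setminus C$.
\end{definition}

The space $U(v)$ stands for the neighbors of $v$ which have already been eliminated. By (F2) and Fact~\ref{f1}, a good frame satisfies
\begin{equation}\label{deg}
f^C(v)\ge k\quad\mbox{for every copy $C$ of $T$ and every $v\in V(H)$.}
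\end{equation}

For a non-empty set $A\subseteq V(H)$, the {\em restriction} to $A$ is the following frame on $H[A]$. Choose a new vector $u_s$ for every $s\in N(A)$, and assign to $v\in A$ the space spanned by $U(v)$ and the $u_s$ with $s\in N(v)\setminus A$. Restriction does not change $f(X)$ or $f^C(X)$ for $X,C\subseteq A$. So the restriction of a good frame is good, provided that $\dim U(v)+|N(v)\setminus A|\le k$ for all $v\in A$. This is the case if $f(A)=k$.

\begin{lemma}\label{lift}
Let $(H,U)$ be a good frame, let $A\ne\emptyset$ satisfy $f(A)=k$, and let $S=N(A)$. Let $C$ be a solution of the restriction to $A$. Further, let $Z$ and $B$ be disjoint subsets of $V(H)\setminus C$ with $N(Z)\setminus C\subseteq B$, and let $E=A\setminus(B\cup C)$.
\begin{enumerate}
\item[(a)] If $Z\cap A\ne\emptyset$, then every space $\Lambda\supseteq U(Z)$ satisfies
$$|B\setminus A|+|S\setminus(Z\cup B)|+\dim(\Lambda+U(A))\le|B|+\dim\Lambda .$$
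\item[(b)] If $Z\cap A=\emptyset$, then $|B\cap A|\ge|Z\cap S|$. In the case of equality, one of the following holds:
\begin{enumerate}
\item[(i)] $E\ne\emptyset$ and $U(E)=U(A)$;
\item[(ii)] $S\subseteq Z$ and $U(v)=U(A)$ for all $v\in A$.
\end{enumerate}
\item[(c)] $C$ is a solution of $(H,U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every vertex of $N(Z\cap A)\setminus C$ lies in $B\cap A$ or in $S\cap(Z\cup B)$. Hence
$$|S|+\dim U(A)=k\le f^C(Z\cap A)\le|B\cap A|+|S\cap(Z\cup B)|+\dim U(Z\cap A).$$
Since $U(Z\cap A)\subseteq\Lambda\cap U(A)$, we also have
$$\dim(\Lambda+U(A))\le\dim\Lambda+\dim U(A)-\dim U(Z\cap A).$$
Adding the two inequalities gives (a).

(b) Suppose that $E\ne\emptyset$. No vertex of $E$ has a neighbor in $Z$, so $N(E)\setminus C\subseteq(B\cap A)\cup(S\setminus Z)$. From $f^C(E)\ge k=f(A)$ we get
$$|B\cap A|\ge|Z\cap S|+\dim U(A)-\dim U(E).$$
This gives the inequality, and (i) in the case of equality.

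Now suppose that $E=\emptyset$, so that $B\cap A=A\setminus C$. Let $x\in A$. As $f(x)>f(A)$, the vertex $x$ has a neighbor $y\in A$. The neighborhoods of $x$ and $y$ are disjoint, so (\ref{deg}) yields
$$2|S|+2\dim U(A)=2k\le|A\setminus C|+|S|+\dim U(x)+\dim U(y).$$
Thus $|B\cap A|\ge|S|+\dim U(A)-\dim U(x)$ for every $x\in A$. This gives the inequality, and (ii) in the case of equality.

(c) Assume that $f^C(Z)<k$ for some non-empty $Z\subseteq V(H)\setminus C$, and put $B=N(Z)\setminus C$. If $Z$ meets $A$, then (a) with $\Lambda=U(Z)$ shows that $f(Z\cup A)<k$, contradicting (F1). So $Z\cap A=\emptyset$. By (b),
$$f(Z\setminus S)\le|B\setminus A|+|Z\cap S|+\dim U(Z)\le f^C(Z)<k,$$
and hence $Z\subseteq S$. Now (b) gives $|Z|\le|B|$. If $Z$ is independent, then $f^C(Z)\ge k$ by (\ref{deg}). If $xy$ is an edge in $Z$, then
$$2k\le f^C(x)+f^C(y)\le|Z|+|B|+2\dim U(Z)\le2f^C(Z).$$
Both are contradictions.
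\end{proof}

\section{Trees in frames}\label{strees}

\begin{theorem}\label{frame}
Every good frame has a solution.
\end{theorem}
\begin{proof}
Let $(H,U)$ be a counterexample with $V=V(H)$ as small as possible. By Lemma~\ref{lift}(c),
\begin{equation}\label{slack}
f(X)\ge k+1\quad\mbox{for every non-empty }X\subsetneq V.
\end{equation}

\begin{claim}
$\dim U(v)<k$ for all $v\in V$.
\end{claim}
Assume not. Put $w(v)=\dim U(v)$, and let $W$ be a maximal set with a $k$-ordering. Then $W\ne\emptyset$. Suppose that $C$ is a copy of $T$, and that $X\subseteq V\setminus C$ meets a $k$-ordered set which is disjoint from $C$. Then the first vertex of $X$ in this ordering shows that $f^C(X)\ge k$.

So if $W=V$, then Lemma~\ref{order} provides a solution. If $W\ne V$, then the restriction to $V\setminus W$ is good by the maximality of $W$. It has a solution, and by the same observation this is a solution of $(H,U)$. This proves the claim.

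\medskip
We will now eliminate a path, one vertex at a time. Let $\Phi$ be one of the spaces $U(v)$ of largest dimension, and put
$$Y=\{v: U(v)=\Phi\},\qquad O=\{v:U(v)\not\subseteq\Phi\}.$$
As $\dim\Phi<k$, every component of $H$ meets $O$ by (F1). Let $P=e_0\ldots e_p$ be a shortest $Y$--$O$ path, with $e_0\in Y$. Subject to this, let $\sum_l\dim U(e_l)$ be maximum. This choice and the absence of triangles give the following.
\begin{enumerate}
\item[(P1)] $P$ is induced, $p\ge1$, and $e_l\notin Y$ for $l\ge1$.
\item[(P2)] A vertex $x\notin P$ has at most two neighbors on $P$. If it has two, then they are $e_{s-1}$ and $e_{s+1}$ for some $s$, and we have $U(x)\subsetneq\Phi$ and $\dim U(x)\le\dim U(e_s)$.
\item[(P3)] If $x\in Y\setminus P$ is adjacent to $e_l$, then $l\le1$.
\end{enumerate}

For $v\notin Y$, the space $U(v)\cap\Phi$ is a proper subspace of $\Phi$. So we can choose $a\in\Phi$ such that $a\notin U(v)$ for all $v\notin Y$. Choose $b\in U(e_p)\setminus\Phi$. No $U(v)$ contains both $a$ and $b$. Hence there are distinct non-zero reals $\theta_0,\ldots,\theta_p$ such that $a+\theta_lb\notin U(v)$ for all $l$ and $v$. Finally, let $\eps$ be a new vector.

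For $0\le i\le p$, let $P_i=\{e_0,\ldots,e_i\}$ and $V_i=V\setminus P_i$. These sets $V_i$ are not empty, since $e_0$ has at least two neighbors in $H$. Let $\cF_i$ be the frame on $H[V_i]$ with the spaces
$$U_i(x)=U(x)+\langle\, a+\theta_l\eps\ :\ e_l\in P_i\cap N(x)\,\rangle .$$
Let $\cF_*$ be the frame obtained from $\cF_p$ by substituting $b$ for $\eps$. We denote the functions of these frames by $f_i$ and $f_*$. The symbol $N$ continues to refer to $H$.

In each of these frames, a vertex gains exactly one dimension for every neighbor it has lost. For one lost neighbor, this holds by the choice of $\eps$ and the $\theta_l$. For two, it holds since $U(x)\subsetneq\Phi$, $a\in\Phi\setminus U(x)$ and $b,\eps\notin\Phi$. Moreover, all the resulting spaces have dimension at most $\dim\Phi+1\le k$. Thus the frames satisfy (F2) and (F3), and only (F1) can fail.

\begin{claim}\label{cpull}
A solution of $\cF_*$ is a solution of $(H,U)$. If $C$ is a solution of $\cF_i$, then $f^C(X)\ge k$ for every non-empty $X\subseteq V\setminus C$ with $e_i\notin X$.
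\end{claim}
In the first statement put $i=p$. Let $C$ be the solution, and let $X\subseteq V\setminus C$ be non-empty.

Suppose first that $X\subseteq P_i$. Let $e_r$ be the first and $e_s$ the last vertex of $X$. If $e_s$ has no neighbor in $X$, then $f^C(X)\ge f^C(e_s)\ge k$. Otherwise $e_{s-1}$ is its only neighbor in $X$. If $r>0$, then $e_{r-1}$ lies in $N(X)\setminus N(e_s)$, and if $r=0$, then $a$ lies in $U(X)\setminus U(e_s)$. This makes up for $e_{s-1}$, so again $f^C(X)\ge f^C(e_s)\ge k$.

Now suppose that $Z=X\cap V_i$ is not empty, and let $\pi=|N(X)\cap P_i|$. It is enough to show that the space of $Z$ in the new frame has dimension at most $\dim U(X)+\pi$. This is clear if $X\cap P_i=\emptyset$. Otherwise, consider a maximal subpath $e_r\ldots e_s$ of $H[X\cap P_i]$. Either $a\in U(X)$, or $r>0$ and $e_{r-1}\in N(X)$. In the second statement we have $e_{s+1}\in N(X)\cap P_i$, which accounts for $\eps$. In the first statement, either $b\in U(X)$, or $s<p$ and $e_{s+1}\in N(X)$. The claim follows.

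\medskip
By Claim~\ref{cpull} and the minimality of $V$, the frame $\cF_*$ is not good. We locate a place along $P$ where we can restrict instead.

Call a non-empty set $A\subseteq V_i$ {\em $i$-tight} if $f_i(A)\le k$. Comparing $f_i(A)$ with (\ref{slack}), we see that
\begin{equation}\label{tight}
\mbox{an $i$-tight set $A$ has at least two neighbors in $P_i$, and at least three if }a\notin U(A).
\end{equation}
In particular, $i\ge1$ and $\langle a,\eps\rangle\subseteq U_i(A)$.

An $i$-tight set $A$ is {\em uniform} if $U_i(x)=U_i(A)$ for all $x\in A$. In this case, every $x\in A$ either lies in $Y$ and has a neighbor in $P_i$, or has two neighbors in $P_i$. By (P1) and (P2), this implies that
\begin{equation}\label{unif}
\mbox{a uniform $i$-tight set $A$ has }U(A)\subseteq\Phi,\mbox{ and }e_{i+1}\notin A\cup N(A)\mbox{ if }i<p.
\end{equation}
An $i$-tight set is {\em useless} if it is uniform and contains a vertex $x$ with two neighbors $e_{s-1},e_{s+1}\in P_i$ such that $U(x)\ne U(e_s)$. All other $i$-tight sets are {\em useful}.

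\begin{claim}\label{cuse}
There is an $i$ for which a useful $i$-tight set exists. For the least such $i$, the frame $\cF_i$ is good.
\end{claim}
By (\ref{tight}), $\cF_0$ is good. Suppose that $\cF_l$ is good and has no useful tight set. If $l<p$ and $\emptyset\ne X\subseteq V_{l+1}$, then $f_{l+1}(X)\ge f_l(X)-1$, and $f_{l+1}(X)=f_l(X)$ unless $e_{l+1}\in N(X)$. All $l$-tight sets are uniform, so $\cF_{l+1}$ is good by (\ref{unif}).

If $l=p$, then $f_*(X)\ge f_p(X)-1$. Further, $f_*(X)=f_p(X)$ if $U(X)\subseteq\Phi$, because $b\notin\Phi$. So (\ref{unif}) would make $\cF_*$ good, which it is not. This proves the claim.

\medskip
Fix $i\ge1$ as in Claim~\ref{cuse}. An $(i-1)$-tight set containing $e_i$ would not be uniform, by (\ref{unif}), and so it would be useful. Therefore
\begin{equation}\label{tip}
f_{i-1}(W)\ge k+1\quad\mbox{whenever }e_i\in W\subseteq V_{i-1}.
\end{equation}

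For an $i$-tight set $A$, let $\mu(A)=-1$ if $a\in U(A)$, and otherwise let $\mu(A)$ be the least $l$ with $e_l\in N(A)$. Choose a useful $i$-tight set $A$ with $\mu(A)$ maximum, and put $S=N(A)\cap V_i$. Then $f_i(A)=k$, so the restriction of $\cF_i$ to $A$ is good and has a solution $C$. By Lemma~\ref{lift}(c), $C$ is a solution of $\cF_i$.

As $(H,U)$ is a counterexample, there is a non-empty $X\subseteq V\setminus C$ with $f^C(X)<k$. By Claim~\ref{cpull}, $e_i\in X$. Let
$$Z=X\cap V_i,\qquad B=(N(X)\cap V_i)\setminus C,\qquad \pi=|N(X)\cap P_i|,$$
$$\Lambda=U(X)+\langle a\rangle,\qquad\Lambda'=\Lambda+\langle\eps\rangle .$$
If $\pi=0$, then $P_i\subseteq X$, and so $a\in U(X)$. Hence in any case
\begin{equation}\label{budget}
|B|+\dim\Lambda\ \le\ |B|+\pi+\dim U(X)\ =\ f^C(X)\ \le\ k-1.
\end{equation}
We have $U_i(Z)\subseteq\Lambda'$, and Lemma~\ref{lift} applies to $Z$ and $B$ in the frame $\cF_i$. The set $W=Z\cup A\cup\{e_i\}$ satisfies
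\begin{equation}\label{merge}
f_{i-1}(W)\le|B\setminus A|+|S\setminus(Z\cup B)|+\dim(\Lambda'+U_i(A)).
\end{equation}

\begin{case}
$Z\cap A\ne\emptyset$
\end{case}
By (\ref{merge}), Lemma~\ref{lift}(a) and (\ref{budget}), we get $f_{i-1}(W)\le|B|+\dim\Lambda'\le k$. This contradicts (\ref{tip}).

\begin{case}
$Z\subseteq S$
\end{case}
Lemma~\ref{lift}(b) gives $|Z|\le|B|$. The vertex $e_i$ has exactly one neighbor in $P_i$, and $\dim U(e_i)+1\le\dim\Lambda$ since $a\notin U(e_i)$. By (\ref{deg}) and (\ref{budget}), $e_i$ has at least $k-\dim\Lambda\ge|B|+1$ neighbors in $Z\cup B$. So it has a neighbor $y\in Z$. By (\ref{deg}) for $\cF_i$, the vertex $y$ has at least $k-\dim\Lambda'\ge|B|$ neighbors in $Z\cup B$. As $e_i$ and $y$ have no common neighbor, $|Z|+|B|\ge2|B|+1$, a contradiction.

\begin{case}
$Z\cap A=\emptyset$ and $D=Z\setminus S\ne\emptyset$
\end{case}
By (F1) for $\cF_i$, Lemma~\ref{lift}(b) and (\ref{budget}),
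$$k\le f_i(D)\le|B\setminus A|+|Z\cap S|+\dim U_i(D)\le|B|+\dim\Lambda'\le k .$$
So equality holds throughout, and also in (\ref{budget}). Thus $D$ is $i$-tight, $U_i(D)=\Lambda'$, and $\pi=\dim\Lambda-\dim U(X)$. Moreover, with $E=A\setminus(B\cup C)$, Lemma~\ref{lift}(b) leaves two possibilities:
\begin{enumerate}
\item[(i)] $E\ne\emptyset$ and $U_i(E)=U_i(A)\supseteq\langle a,\eps\rangle$;
\item[(ii)] $S\subseteq Z$ and $A$ is uniform.
\end{enumerate}
Note that no vertex of $E$ has a neighbor in $X$. If (ii) holds, then
\begin{equation}\label{notin}
U(A)\not\subseteq\Lambda,
\end{equation}
since otherwise (\ref{merge}) gives $f_{i-1}(W)\le|B|+\dim\Lambda'=k$, contradicting (\ref{tip}).

Assume that $a\in U(X)$. Then $\pi=0$, and $P_i\subseteq X$. So $E$ has no neighbor in $P_i$, which excludes (i). Also $\Phi=U(e_0)\subseteq\Lambda$, which excludes (ii) by (\ref{unif}) and (\ref{notin}).

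Therefore $a\notin U(X)$ and $\pi=1$. In particular $e_0\notin X$. It follows that, for some $l\ge0$,
$$X\cap P_i=\{e_{l+1},\ldots,e_i\}\quad\mbox{and}\quad N(X)\cap P_i=\{e_l\}.$$
All neighbors of $D$ in $P_i$ are among $e_l,\ldots,e_i$, and $a\notin U(D)$. So $\mu(D)\ge l$, and $l\le i-2$ by (\ref{tight}).

Suppose that (i) holds. The neighbors of $E$ in $P_i$ are among $e_0,\ldots,e_l$. As $\langle a,\eps\rangle\subseteq U_i(E)$, there are at least two of them, or else $a\in U(E)$. Either way $\mu(A)<l\le\mu(D)$, so $D$ must be useless. Hence $D$ is uniform, and some $x\in D$ has neighbors $e_{s-1},e_{s+1}\in P_i$ with $U(x)\ne U(e_s)$. But
$$\dim U(x)=\dim U_i(x)-2=\dim\Lambda'-2=\dim U(X),$$
so $U(x)=U(X)$. Since $s-1\ge l$, we have $e_s\in X$, and thus $U(e_s)\subseteq U(x)$. Now (P2) gives $U(e_s)=U(x)$, a contradiction.

Finally, suppose that (ii) holds. If $e_i\notin N(A)$, then $A$ is also a useful $(i-1)$-tight set, contrary to the choice of $i$. So some $x\in A$ is adjacent to $e_i$. As $i\ge2$, we have $x\notin Y$ by (P3). Since $A$ is uniform, $x$ has two neighbors in $P_i$, namely $e_{i-2}$ and $e_i$. Since $A$ is useful, $U(x)=U(e_{i-1})$, and this space lies in $U(X)$ because $l\le i-2$. Now $U(A)\subseteq U_i(x)=U(x)+\langle a,\eps\rangle$ and $\eps$ is new, so
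$$U(A)\subseteq U(x)+\langle a\rangle\subseteq\Lambda .$$
This contradicts (\ref{notin}), and the proof is complete.
\end{proof}

\section{Trees in $k$-connected graphs}

Theorem~\ref{frame} will take care of graphs with a separator of size $k$. For graphs of larger connectivity, we need a local form of Thomassen's theorem~\cite{T} on contractible edges in triangle-free graphs. The proof is the usual argument with a smallest side, and we include it for completeness.

\begin{lemma}\label{edge}
Let $G$ be a $(k+1)$-connected triangle-free graph. Then every vertex $x$ has a neighbor $y$ such that $G-\{x,y\}$ is $k$-connected.
\end{lemma}
\begin{proof}
Assume not. As $|G|\ge2k+2$, for every $y\in N(x)$ there is a separator of size $k+1$ containing $x$ and $y$. Call such separators {\em special}. Their sides have more than $k$ vertices, by Fact~\ref{f4} applied to $G-\{x,y\}$. Choose a special separator $S$ with sides $F,F'$ such that $|F|$ is minimum. The vertex $x$ has a neighbor $y\in F$. Let $S'$ be a special separator containing $x$ and $y$, with sides $X_1,X_2$.

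Since $x\in S\cap S'$, none of the four sides is contained in the other separator. So we may assume that $F\cap X_1$ and $F'\cap X_2$ are both non-empty. The sets
$$S_1=(S'\cap F)\cup(S\cap S')\cup(S\cap X_1),\qquad S_2=(S'\cap F')\cup(S\cap S')\cup(S\cap X_2)$$
are separators, and $|S_1|+|S_2|=2k+2$. Hence $|S_1|=k+1$. As $x,y\in S_1$, this separator is special. It has the side $F\cap X_1\subsetneq F$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $G$ be $k$-connected and triangle-free with $\delta(G)\ge k+\alpha(T)$. We use induction on $\alpha(T)$, for all $k$ at once.

\begin{case}\label{cexact}
$G$ is not $(k+1)$-connected
\end{case}
Since $\delta(G)\ge k+1$, the graph $G$ has a separator $S$ of size $k$. Let $F$ and $F'$ be its sides. Choose independent vectors $u_s$ for $s\in S$, and for $v\in F$ let $U(v)$ be spanned by the $u_s$ with $s\in N(v)\cap S$. In the frame $(G[F],U)$ we have $f(X)=|N_G(X)|$, so this frame is good. By Theorem~\ref{frame}, there is a copy $C\subseteq F$ of $T$ such that every non-empty subset of $F\setminus C$ has at least $k$ neighbors in $G-C$. The same is true for non-empty subsets of $F'$, as they have no neighbors in $C$.

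By Fact~\ref{f1}, $\delta(G-C)\ge k$. Each of $F$ and $F'$ spans an edge of $G$, and the ends of such an edge have at least $2k$ distinct neighbors outside $C$. Hence $|F\setminus C|\ge k$ and $|F'|\ge k$.

Assume that $G-C$ has a separator $Z$ with $|Z|<k$ and sides $X_1,X_2$. Neither $F\setminus C$ nor $F'$ is contained in $Z$. By Fact~\ref{f4}, neither $X_1$ nor $X_2$ is contained in $S$. So we may assume that $F\cap X_1$ and $F'\cap X_2$ are both non-empty. Counting their neighbors in $G-C$, we get
\begin{align*}
2k&\le\big(|Z\cap F|+|Z\cap S|+|S\cap X_1|\big)+\big(|Z\cap F'|+|Z\cap S|+|S\cap X_2|\big)\\
&=|Z|+|S|<2k .
\end{align*}
This contradiction shows that $C$ is removable.

\begin{case}\label{chigh}
$G$ is $(k+1)$-connected
\end{case}
Take $T^-$ from Fact~\ref{f3}, and note that $\delta(G)\ge(k+1)+\alpha(T^-)$. There is a copy $C^-$ of $T^-$ such that $G'=G-C^-$ is $(k+1)$-connected. This is trivial if $T^-$ is empty, and follows by induction otherwise. By Fact~\ref{f2}, we can extend $C^-$ by a vertex $x$ of $G'$ to a copy of a larger subtree of $T$.

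If $T-T^-$ is a single vertex, then $C^-+x$ is a removable copy of $T$. Otherwise the last vertex of $T$ is a leaf which has to be attached at $x$. By Lemma~\ref{edge}, $x$ has a neighbor $y$ in $G'$ such that $G'-\{x,y\}$ is $k$-connected. Then $C^-\cup\{x,y\}$ is a removable copy of $T$.
\end{proof}

\section{Conclusion and open questions}
For triangle-free graphs, we have found the exact degree which forces removable copies of all trees of a given order. We have also found $\delta(k,T)$ for every single tree with $\alpha(T)=t(T)$.

For the other trees, our bounds differ by $\alpha(T)-t(T)$, and we have not proved Conjecture~\ref{ltw}. The gap is large for the double star with $r-1$ leaves at each center, where $t(T)=r$ and $\alpha(T)=2r-2$. One obstacle is visible in Case~\ref{chigh}. A spare unit of connectivity pays for one leaf or for one pendant edge, whereas the conjecture needs it to pay for a leaf in each color class. Is $\delta(k,T)=k+t(T)$ for every tree, or are there trees for which triangle-free graphs need a larger degree than bipartite graphs?

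Our proof does not cover Conjecture~\ref{mader} for graphs with triangles. There a vertex can be adjacent to consecutive vertices of the eliminated path, so it can lose more neighbors than it gains dimensions. It would be interesting to know how the threshold moves from $k+m-1$ towards $\lfloor3k/2\rfloor+m-1$ as larger cliques are allowed.

\end{document}
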